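\documentclass[12pt, reqno]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{esint}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\re}{\mathbb{R}}
\newcommand{\rn}{\mathbb{R}^n}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathcal{E}}
\newcommand{\MO}{M_{\alpha,\Omega}}
\newcommand{\norm}[1]{\left\|#1\right\|}

\begin{document}
\title[The fractional maximal function on open sets and on the lattice]
{The endpoint gradient estimate for the fractional maximal function on open sets and on the lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\small \textbf{Abstract.}
Let $\Omega\subsetneq\rn$ be any open set, $n\geq 2$ and $0<\alpha<n$. We show that the $L^{n/(n-\alpha)}$-norm of the gradient of the local fractional maximal function of $f$ is comparable, up to $\norm{Df}_1$, to an explicit boundary term. This characterizes the open sets on which the $W^{1,1}$-estimate holds. We also prove the corresponding estimate on $\Z^n$ for all $n\geq 1$ and $0<\alpha<n$.}

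\section{Introduction}
Let $\Omega\subsetneq\rn$ be open and let $\delta(x)$ be the distance from $x$ to $\rn\setminus\Omega$. For $0<\alpha<n$, the local fractional maximal function of $f\in L^1_{loc}(\Omega)$ is
\begin{equation*}
\MO f(x)=\sup_{0<r<\delta(x)}r^{\alpha}\fint_{B(x,r)}|f(y)|\,dy\,,\qquad x\in\Omega\,.
\end{equation*}
Its global version is denoted by $M_\alpha$, and throughout the paper
\begin{equation*}
q=\frac{n}{n-\alpha}\,.
\end{equation*}
Kinnunen and Saksman \cite{KS} proved that $|DM_\alpha f|\leq CM_{\alpha-1}f$ if $\alpha\geq 1$. Carneiro and Madrid \cite{CM} deduced that
\begin{equation}\label{global}
\norm{DM_\alpha f}_q\leq C\norm{Df}_1
\end{equation}
in this range, and asked whether (\ref{global}) also holds for $0<\alpha<1$. Radial functions were treated in \cite{LM} and \cite{BM}, and Weigt \cite{W} then gave a positive answer for all $f\in W^{1,1}(\rn)$. For recent work on the limiting case $\alpha=0$, which we do not consider, see \cite{O} and \cite{Lo}.

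Much less is known about the local problem: for which $\Omega$ and $\alpha$ do we have
\begin{equation}\label{problem}
\norm{D\MO f}_{L^q(\Omega)}\leq C\norm{f}_{W^{1,1}(\Omega)}\quad\text{for all }f\in W^{1,1}(\Omega)\,?
\end{equation}
The difficulty is that the best ball may touch $\partial\Omega$, and then the gradient contains an integral of $f$ over a sphere. Heikkinen, Kinnunen, Korvenp\"a\"a and Tuominen \cite{HKKT} estimated this term by the spherical maximal function. Their bound requires $\alpha\geq1$ and $f\in L^p$ with $p>n/(n-1)$, so it does not reach (\ref{problem}). Ramos, Saari and Weigt \cite{RSW} refined the analysis and proved (\ref{problem}) for $\alpha=1$ on Lipschitz domains, leaving the general endpoint problem open. Both papers obtain their estimates for rough functions from the gain of a full derivative, which is not available if $\alpha<1$. In that range we are not aware of a proof of (\ref{problem}) even when $\Omega$ is a ball. Some condition on $\Omega$ is needed, since (\ref{problem}) can fail for $f\equiv1$ on a bounded set \cite[Section 4]{HKKT}.

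The purpose of this paper is to solve the problem for all $\Omega$ and all $0<\alpha<n$, when $n\geq 2$. Define the boundary term
\begin{equation*}
\E f(x)=\delta(x)^{\alpha-1}\fint_{B(x,\delta(x)/2)}|f(y)|\,dy\,.
\end{equation*}
Our main result (Theorem \ref{main}) says that
\begin{equation}\label{twosided}
\norm{D\MO f}_q+\norm{Df}_1\ \approx\ \norm{\E f}_q+\norm{Df}_1\,,
\end{equation}
with constants independent of $\Omega$. The balls may be those of any norm, so cubes are included. It follows (Corollary \ref{cor}) that for $0<\alpha\leq1$, inequality (\ref{problem}) is \textit{equivalent} to the embedding
\begin{equation*}
W^{1,1}(\Omega)\subset L^q(\Omega,\delta^{(\alpha-1)q}\,dx)\,.
\end{equation*}
In particular, (\ref{problem}) holds for all $0<\alpha<n$ on bounded Lipschitz domains, whereas on the von Koch snowflake it holds exactly when $\alpha>2-\log_23$.

We start from the method of Luiro \cite{L}: the gradient of a maximal function can be computed on a best ball, and every admissible affine perturbation of that ball gives a further identity. For a best ball $B=B(x,r)$ with $r<\delta(x)$, dilations give
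\begin{equation}\label{identity}
\int_BD|f|(y)\cdot(y-x)\,dy=-\alpha\int_B|f(y)|\,dy\,,
\end{equation}
and hence $|D\MO f(x)|\leq C\MO f(x)/r$; compare \cite{LM} and \cite{BM}. Following Weigt \cite{W}, we combine this with the fact that the average of $|f|$ must drop when a best ball is enlarged.

If the best ball touches $\partial\Omega$, then (\ref{identity}) is lost, but translations and dilations can still be combined into admissible perturbations. For Euclidean balls the resulting spherical integral carries a weight which vanishes at the point of contact, as was observed in \cite{RSW}. Our main new estimate (Proposition \ref{layer}) shows that, for every norm, the corresponding weight has small integral over the set of those $x$ whose sphere passes close to a given point. It follows that each level of $f$ contributes essentially at a single scale, determined by the perimeter of that level. This allows us to sum over all scales without any assumption on $\Omega$.

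The method also applies on $\Z^n$. Carneiro and Madrid \cite{CM} asked whether the discrete analogue of (\ref{global}) holds; see also the survey \cite{C}. They proved it for the non-centered operator on $\Z$ and obtained estimates away from the endpoint in higher dimensions. Once more, $0<\alpha<1$ is the range which the argument of \cite{KS} cannot reach. Theorem \ref{lattice} gives a positive answer for all $n\geq1$ and $0<\alpha<n$, for the centered and non-centered operators associated with any convex body.

\subsection*{Question}
In $\rn$ the map $f\mapsto DM_\alpha f$ is continuous from $W^{1,1}$ to $L^q$ by \cite{BGMW}. Is $f\mapsto D\MO f$ continuous from $W^{1,1}(\Omega)$ to $L^q(\Omega)$ whenever (\ref{problem}) holds?

\section{Preliminaries and general results}\label{sec2}
In Sections \ref{sec2} and \ref{sec3} we assume that $n\geq2$, and we write $n'=n/(n-1)$. We fix a norm $\rho$ on $\rn$ with open unit ball $K$. The balls $B(x,r)=x+rK$ and the distance $\delta$ are taken with respect to $\rho$, while $|\cdot|$ denotes the Euclidean length or the Lebesgue measure. Unless otherwise stated, $C$ depends only on $n$, $\alpha$ and $\rho$, and $a\approx b$ means $a/C\leq b\leq Ca$.

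Let $\nu$ be the outer unit normal of $K$ and $d\mu(k)=k\cdot\nu(k)\,d\mathcal{H}^{n-1}(k)$ on $\partial K$. Then $D\rho(k)\,d\mu=\nu\,d\mathcal{H}^{n-1}$, and
\begin{equation}\label{polar}
\int_{\rn}h(y)\,dy=\int_0^\infty\int_{\partial K}h(x+sk)\,d\mu(k)\,s^{n-1}\,ds\,.
\end{equation}

By $L^{1,1}(\Omega)$ we denote the space of those $f\in W^{1,1}_{loc}(\Omega)$ for which $Df\in L^1(\Omega)$. Such an $f$ is integrable on every ball $B\subset\Omega$ and satisfies the Sobolev--Poincar\'e inequality
\begin{equation}\label{SP}
\bigg(\int_B\Big|f-\fint_Ef\Big|^{n'}\bigg)^{1/n'}\leq C_\kappa\int_B|Df|\qquad\text{if }E\subset B\,,\ |E|\geq\kappa|B|\,.
\end{equation}
Since $|D|f||\leq|Df|$, it will suffice to consider $f\geq0$.

\begin{definition}
Let $f\geq0$, $1/2\leq t\leq1$ and $\sigma=t\delta$. We set
\begin{equation*}
A(x,r)=r^\alpha\fint_{B(x,r)}f\,,\qquad M^tf(x)=\sup_{0<r\leq\sigma(x)}A(x,r)\,,
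\end{equation*}
so that $M^1f=\MO f$. If $t<1$, then for continuous $h\geq0$ and almost every $x\in\Omega$ we set
\begin{equation*}
Th(x)=\sigma(x)^{\alpha-1}\int_{\partial K}|D\rho(k)+D\sigma(x)|\,h(x+\sigma(x)k)\,d\mu(k)\,.
\end{equation*}
\end{definition}

The first lemma adapts the derivative formulas of \cite{L} to our setting. For Euclidean balls, part (2) is contained in the computations of \cite{HKKT} and \cite{RSW}.

\begin{lemma}\label{derivative}
Let $0\leq f\in C^1(\Omega)$ and $1/2\leq t<1$. Then $M^tf$ is locally Lipschitz. Suppose that $M^tf$ and $\sigma$ are differentiable at $x$ and that $M^tf(x)>0$. Then $M^tf(x)=A(x,r)$ for some $0<r\leq\sigma(x)$, and the following hold.
\begin{enumerate}
\item If $r<\sigma(x)$, then $|DM^tf(x)|\leq CA(x,r)/r$.
\item If $r=\sigma(x)$, then $|DM^tf(x)|\leq CA(x,r)/r+CTf(x)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The function $M^tf$ is the supremum over $0<s\leq1$ of
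\begin{equation*}
A(x,s\sigma(x))=(s\sigma(x))^\alpha\fint_Kf(x+s\sigma(x)z)\,dz\,.
\end{equation*}
Since $t<1$, these functions are locally Lipschitz, uniformly in $s$. The supremum at $x$ is attained, because $A(x,r)\to0$ as $r\to0$.

Let $s=r/\sigma(x)$. The function $y\mapsto M^tf(y)-A(y,s\sigma(y))$ is non-negative and vanishes at $x$. Therefore
\begin{equation*}
DM^tf(x)=D_xA(x,r)+s\,\partial_rA(x,r)\,D\sigma(x)\,.
\end{equation*}
By the divergence theorem and (\ref{polar}),
\begin{align*}
D_xA(x,r)&=\frac{r^{\alpha-1}}{|K|}\int_{\partial K}f(x+rk)\,D\rho(k)\,d\mu(k)\,,\\
\partial_rA(x,r)&=\frac{r^{\alpha-1}}{|K|}\int_{\partial K}f(x+rk)\,d\mu(k)-(n-\alpha)\frac{A(x,r)}{r}\,.
\end{align*}
If $r=\sigma(x)$, then $s=1$ and (2) follows. If $r<\sigma(x)$, then $\partial_rA(x,r)=0$, which is identity (\ref{identity}). It shows that the first term in the last line equals $(n-\alpha)A(x,r)/r$. As $f\geq0$ and $D\rho$ is bounded, we obtain (1).
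\end{proof}

The next lemma controls the term $A(x,r)/r$. It is a local form of the embedding of $W^{1,1}$ into the spaces defined by fractional sharp maximal functions, for which see \cite{DS}. We give a proof because its intermediate steps are needed in Section \ref{sec3}. In this lemma and in Proposition \ref{onelevel} we allow $\Omega=\rn$, with $\delta\equiv\infty$ and all radii finite.

\begin{lemma}\label{majorant}
Let $0\leq f\in L^{1,1}(\Omega)$. There is a function $F\geq0$ with $\norm{F}_q\leq C\norm{Df}_1$ such that the following hold for all $x\in\Omega$ and $0<r\leq\delta(x)$.
\begin{enumerate}
\item If $c=\fint_{B(x,r')}f$ for some $r/2\leq r'\leq r$, then
\begin{equation*}
r^{\alpha-1}\fint_{B(x,r)}(f-8c)_+\leq F(x)\,.
\end{equation*}
\item If $L\geq1$, $Lr\leq\delta(x)$ and $\fint_{B(x,Lr)}f\leq\frac1{16}\fint_{B(x,r)}f$, then
\begin{equation*}
A(x,r)/r\leq2L^{n+1}F(x)\,.
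\end{equation*}
\end{enumerate}
\end{lemma}

We use Maz'ya's truncation method and begin with a single level. A ball $B\subset\Omega$ is called \textit{admissible} for a function $u$ if
\begin{equation*}
|B\cap\{u=0\}|\geq2^{-n-1}|B|\,.
\end{equation*}

\begin{proposition}\label{onelevel}
Let $u\in L^{1,1}(\Omega)$, $0\leq u\leq3$, $g=(u-1)_+$ and $P=\norm{Du}_1>0$. Put
\begin{equation*}
\ell=P^{1/(n-1)}\,,\qquad\theta_i=\min\{2^i/\ell,\,\ell/2^i\}\quad(i\in\Z)\,.
\end{equation*}
There are functions $G_i\geq0$ with $\norm{G_i}_q^q\leq C\theta_i^{q-1}P^q$ such that
\begin{equation*}
r^{\alpha-1}\fint_{B(x,r)}g\leq G_i(x)
\end{equation*}
whenever $B(x,r)$ is admissible for $u$ and $2^i\leq r<2^{i+1}$.
\end{proposition}
\begin{proof}
Let $B=B(x,r)$ be such a ball, and write $a=r^{-1}\int_Bg$ and $p=\int_B|Du|$. We have $g\leq2$ and $g\leq u^{n'}$. Thus (\ref{SP}), applied with $E=B\cap\{u=0\}$, gives
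\begin{equation*}
a\leq C\min\{r^{n-1},\,p^{n'}/r\}\,.
\end{equation*}
The geometric mean of the two bounds, with weights $1/n$ and $1/n'$, gives $a\leq Cp$. Since $p\leq P=\ell^{n-1}$, we also have
\begin{equation*}
a\leq CP\min\{(r/\ell)^{n-1},\,\ell/r\}\leq C\theta_iP\,.
\end{equation*}
Using $(\alpha-n)q=-n$, we conclude that
\begin{equation*}
\bigg(r^{\alpha-1}\fint_Bg\bigg)^q=Cr^{-n}a^q\leq C2^{-in}(\theta_iP)^{q-1}\int_{\Omega\cap B(x,2^{i+1})}|Du|\,.
\end{equation*}
Define $G_i(x)^q$ to be the right-hand side. Its integral is bounded as claimed by Fubini's theorem.
\end{proof}

Note that $\sum_i\theta_i^\gamma\leq C_\gamma$ for every $\gamma>0$, whatever the value of $\ell$.

\subsection*{Proof of Lemma \ref{majorant}}
For $j\in\Z$ let
\begin{equation}\label{trunc}
u_j=2^{-j}\min\{(f-2^j)_+,\,3\cdot2^j\}\,,\qquad g_j=(u_j-1)_+\,.
\end{equation}
Then $2^jg_j=\min\{(f-2^{j+1})_+,2^{j+1}\}$, so that $f=\sum_j2^jg_j$. Since $Du_j$ vanishes almost everywhere outside $\{2^j<f<2^{j+2}\}$,
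\begin{equation}\label{sumlevels}
\sum_j2^j\norm{Du_j}_1\leq2\norm{Df}_1\,.
\end{equation}
Let $c$ be as in (1). We have $\sum_{2^j<2c}2^jg_j\leq8c$, and hence
\begin{equation}\label{split}
(f-8c)_+\leq\sum_{2^j\geq2c}2^jg_j\,.
\end{equation}
By Chebyshev's inequality, $f\leq2c$ on at least half of $B(x,r')$. Therefore $B(x,r)$ is admissible for every $u_j$ occurring in (\ref{split}). Levels with $Du_j=0$ can be discarded, as $u_j$ then vanishes on its admissible balls. Let $G_{j,i}$ be the functions given by Proposition \ref{onelevel} for $u_j$, and put $F=\sum_{j,i}2^jG_{j,i}$. Then (1) holds, and (\ref{sumlevels}) gives the bound for $\norm{F}_q$.

To prove (2), let $c=\fint_{B(x,Lr)}f$. Then
\begin{equation*}
\fint_{B(x,r)}f\leq8c+\fint_{B(x,r)}(f-8c)_+\leq\frac12\fint_{B(x,r)}f+L^n\fint_{B(x,Lr)}(f-8c)_+\,,
\end{equation*}
and we apply (1) with the radius $Lr$.
\hfill$\Box$

\begin{corollary}\label{good}
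Let $\Omega\neq\rn$, $0\leq f\in L^{1,1}(\Omega)$ and $1/2\leq t\leq1$. If $0<r\leq\sigma(x)$ and $A(x,r)\geq\frac12M^tf(x)$, then
\begin{equation*}
A(x,r)/r\leq C\big(\E f(x)+F(x)\big)\,.
\end{equation*}
\end{corollary}
\begin{proof}
Let $L=32^{1/\alpha}$. If $Lr\leq\sigma(x)$, then $A(x,Lr)\leq2A(x,r)$, which is the hypothesis of Lemma \ref{majorant} (2). Otherwise
\begin{equation*}
A(x,r)/r\leq C\sigma(x)^{\alpha-1}\fint_{B(x,\sigma(x))}f\,,
\end{equation*}
and we apply Lemma \ref{majorant} (1) with the radius $\sigma(x)$ and $r'=\delta(x)/2$.
\end{proof}

\section{$W^{1,1}$-problem on open sets}\label{sec3}
From now on $\Omega\neq\rn$. The remaining term in Lemma \ref{derivative} is handled by the following result.

\begin{lemma}\label{contact}
If $0\leq f\in C^1(\Omega)\cap L^{1,1}(\Omega)$ and $1/2\leq t<1$, then
\begin{equation*}
\norm{Tf}_q\leq C\big(\norm{Df}_1+\norm{\E f}_q\big)\,,
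\end{equation*}
where $C$ does not depend on $t$.
\end{lemma}

For the proof we introduce the notation
\begin{align*}
w(x,y)&=|D\rho(y-x)+D\sigma(x)|\,,\\
\Omega_i&=\{x\in\Omega:2^i\leq\sigma(x)<2^{i+1}\}\,,\\
Y_\tau(x)&=\{y:(1-\tau)\sigma(x)<\rho(y-x)<\sigma(x)\}\,.
\end{align*}
The weight $w$ is bounded, and it is constant in $y$ along rays from $x$. For a fixed $y$, the set of those $x\in\Omega_i$ with $y\in Y_\tau(x)$ need not be small when $\tau$ is small. The weight compensates for this.

\begin{proposition}\label{layer}
For all $y\in\rn$, $i\in\Z$ and $0<\tau\leq1/2$,
\begin{equation*}
\int_{\{x\in\Omega_i\,:\,y\in Y_\tau(x)\}}w(x,y)\,dx\leq C\sqrt\tau\,2^{in}\,.
\end{equation*}
\end{proposition}
\begin{proof}
Let $R=2^i$ and extend $\sigma$ by zero to $\rn$. We use the variable $z=y-x$ and put
\begin{equation*}
S(z)=\sigma(y-z)\,,\qquad\Phi(z)=\rho(z)-S(z)\,.
\end{equation*}
Then $w=|D\Phi|$, and the domain of integration is contained in
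\begin{equation*}
Z=\{z:\rho(z)<2R\,,\ -2\tau R<\Phi(z)<0\}\,.
\end{equation*}
The function $S$ is $1$-Lipschitz with respect to $\rho$. Hence $DS(z)\cdot v\leq\rho(v)$ for almost every $z$ and all $v$, and $\Phi$ is non-decreasing along every ray from the origin. Its derivative along the ray is
\begin{equation*}
J(z)=1-DS(z)\cdot\frac{z}{\rho(z)}\geq0\,.
\end{equation*}
On each ray, the integral of $J$ over the set where $-2\tau R<\Phi<0$ is at most $2\tau R$. Thus (\ref{polar}) gives
\begin{equation}\label{radial}
\int_ZJ(z)\,dz\leq C\tau R^n\,.
\end{equation}

Next we estimate the full gradient of $\Phi$ in terms of $J$. Let $h>0$ and let $e$ be a coordinate vector or its negative. At almost every $z$,
\begin{align*}
\rho(z+he)&\geq DS(z)\cdot(z+he)=\rho(z)-\rho(z)J(z)+h\,DS(z)\cdot e\,,\\
\rho(z-he)&\geq\rho(z)-h\,D\rho(z)\cdot e\,,
\end{align*}
where the second line is the convexity of $\rho$. Write
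\begin{equation*}
\Delta_e(z)=\rho(z+he)+\rho(z-he)-2\rho(z)\geq0\,.
\end{equation*}
Adding the two inequalities, and using them for both $e$ and $-e$, we get
\begin{equation}\label{tangential}
h\,|D\Phi(z)\cdot e|\leq2RJ(z)+\Delta_e(z)\qquad\text{for almost every }z\in Z\,.
\end{equation}
The integral of $\Delta_e$ over a segment parallel to $e$ telescopes to the difference of two integrals of $\rho(\cdot+he)-\rho$ over segments of length $h$. It is therefore at most $Ch^2$. As $Z$ lies in a cube of side $CR$, it follows that $\int_Z\Delta_e\leq Ch^2R^{n-1}$. Together with (\ref{radial}) and (\ref{tangential}), this yields
\begin{equation*}
\int_Z|D\Phi|\leq C\big(\tau R^{n+1}/h+hR^{n-1}\big)\,.
\end{equation*}
Now choose $h=\sqrt\tau R$.
\end{proof}

\subsection*{Proof of Lemma \ref{contact}}
Let $u_j$ and $g_j$ be as in (\ref{trunc}), and let $X_j$ be the set of those $x$ for which $B(x,\sigma(x))$ is admissible for $u_j$. We apply (\ref{split}) with $r=\sigma(x)$ and $c=\fint_{B(x,\delta(x)/2)}f$, and obtain
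\begin{equation*}
Tf\leq C\E f+\sum_j2^j\chi_{X_j}Tg_j\,.
\end{equation*}
In view of (\ref{sumlevels}), it suffices to prove for each $j$ that
\begin{equation}\label{goal}
\int_{X_j}(Tg_j)^q\leq C\norm{Du_j}_1^q\,.
\end{equation}
We drop the index $j$ and use the notation of Proposition \ref{onelevel}. If $P=0$, then $Tg=0$ on $X$, so we assume that $P>0$.

Let $x\in X\cap\Omega_i$, $r=\sigma(x)$ and $0<\tau\leq1/2$. Since $g$ is locally Lipschitz and $|Dg|\leq|Du|$, for almost every $k\in\partial K$ we have
\begin{equation*}
g(x+rk)\leq\frac1{\tau r}\int_{(1-\tau)r}^rg(x+sk)\,ds+C\int_{(1-\tau)r}^r|Du(x+sk)|\,ds\,.
\end{equation*}
Multiply this by $r^{\alpha-1}|D\rho(k)+D\sigma(x)|$ and integrate over $\partial K$. By (\ref{polar}) and Proposition \ref{onelevel},
\begin{equation*}
Tg(x)\leq C\tau^{-1}G_i(x)+C2^{i(\alpha-n)}H(x)\,,
\end{equation*}
where
\begin{equation*}
H(x)=\int_{Y_\tau(x)}w(x,y)|Du(y)|\,dy\,.
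\end{equation*}
Clearly $H\leq CP$. By Fubini's theorem and Proposition \ref{layer}, $\int_{\Omega_i}H\leq C\sqrt\tau\,2^{in}P$. Consequently,
\begin{equation*}
\int_{X\cap\Omega_i}(Tg)^q\leq C\big(\tau^{-q}\theta_i^{q-1}+\sqrt\tau\big)P^q\,.
\end{equation*}
With the choice $\tau=\frac12\theta_i^{(q-1)/(2q)}$, both terms in the parentheses are constant multiples of positive powers of $\theta_i$. Summation over $i\in\Z$ proves (\ref{goal}).
\hfill$\Box$

\medskip
For the lower bound we need a standard consequence of Fubini's theorem.

\begin{proposition}\label{whitney}
Let $0<\lambda<1$, $U_x=B(x,\lambda\delta(x))$ and $h\geq0$. With constants depending also on $\lambda$,
\begin{equation*}
\int_\Omega\fint_{U_x}h\,dx\approx\int_\Omega h\,,\qquad
\Big\|\fint_{U_x}h\Big\|_q\leq C\norm{h}_q\,,\qquad
\Big\|\delta(x)^{\alpha-n}\int_{U_x}h\Big\|_q\leq C\norm{h}_1\,.
\end{equation*}
\end{proposition}
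\begin{proof}
If $y\in U_x$, then $(1-\lambda)\delta(x)\leq\delta(y)\leq2\delta(x)$. Also, $y\in U_x$ whenever $\rho(x-y)<\lambda\delta(y)/2$. Hence $\int_\Omega\chi_{U_x}(y)|U_x|^{-1}\,dx\approx1$ for every $y\in\Omega$, which gives the first claim. The second follows from it by Jensen's inequality, and the third by $(\int_{U_x}h)^q\leq\norm{h}_1^{q-1}\int_{U_x}h$.
\end{proof}

We can now prove (\ref{twosided}).

\begin{theorem}\label{main}
Let $n\geq2$, $0<\alpha<n$ and $q=n/(n-\alpha)$. Let $\Omega\subsetneq\rn$ be open and $f\in L^{1,1}(\Omega)$. Then $\MO f\in L^1_{loc}(\Omega)$, and $\MO f$ has a weak gradient in $L^q(\Omega)$ if and only if $\E f\in L^q(\Omega)$. In that case
\begin{align}
\norm{D\MO f}_q&\leq C\big(\norm{Df}_1+\norm{\E f}_q\big)\,,\label{upper}\\
\norm{\E f}_q&\leq C\big(\norm{Df}_1+\norm{D\MO f}_q\big)\,,\label{lower}
\end{align}
where $C$ depends only on $n$, $\alpha$ and the norm $\rho$.
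\end{theorem}
\begin{proof}
We may assume that $f\geq0$. Recall that $M_\alpha$ maps $L^1(\rn)$ to weak $L^q(\rn)$, where $q>1$. If $t<1$ and $x$ ranges over a compact subset of $\Omega$, the balls $B(x,t\delta(x))$ stay in a compact subset of $\Omega$. Hence the sublinear operator $M^t$ is continuous from $L^1_{loc}(\Omega)$ to itself. Moreover,
\begin{equation*}
\MO f(x)\leq M^{1/2}f(x)+2^n\delta(x)^\alpha\fint_{B(x,\delta(x))}f\,,
\end{equation*}
and the last term is locally bounded by (\ref{SP}). Thus $\MO f\in L^1_{loc}(\Omega)$.

Assume that $\E f\in L^q(\Omega)$, and fix $1/2\leq t<1$. Suppose first that $f\in C^1(\Omega)$. The gradient of $M^tf$ vanishes almost everywhere in $\{M^tf=0\}$. Therefore Lemma \ref{derivative} and Corollary \ref{good} give
\begin{equation*}
|DM^tf|\leq C(\E f+F+Tf)
\end{equation*}
almost everywhere. By Lemmas \ref{majorant} and \ref{contact},
\begin{equation}\label{truncated}
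\norm{DM^tf}_q\leq C\big(\norm{Df}_1+\norm{\E f}_q\big)\,.
\end{equation}

For a general $f$ we use the Meyers--Serrin approximation: write $f=\sum_m\varphi_mf$ with a locally finite smooth partition of unity, and mollify each term. If $h$ is supported in a fixed compact subset of $\Omega$, then $\norm{\E h}_q$ is at most a constant times $\norm{h}_1$. So, by taking the radii of mollification small enough, we find smooth functions $f_k\geq0$ with
\begin{equation*}
\norm{f_k-f}_{W^{1,1}(\Omega)}+\norm{\E(f_k-f)}_q\to0\,.
\end{equation*}
Then $M^tf_k\to M^tf$ in $L^1_{loc}(\Omega)$, and weak compactness in $L^q$ extends (\ref{truncated}) to $f$. Finally, $M^tf$ increases to $\MO f$ as $t\to1$, and the same compactness argument proves (\ref{upper}).

Conversely, assume that $\MO f$ has a weak gradient in $L^q(\Omega)$. Corollary \ref{good} with $t=1$ shows that, for almost every $z\in\Omega$,
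\begin{equation}\label{size}
\MO f(z)\leq C_0\,\delta(z)^\alpha\fint_{B(z,\delta(z)/2)}f+C_0\,\delta(z)F(z)\,.
\end{equation}
Fix $x\in\Omega$, and write $d=\delta(x)$ and $c=\fint_{B(x,d/2)}f$. Choose $b\notin\Omega$ with $\rho(x-b)=d$. For a small $0<\eps<1/4$, let
\begin{equation*}
V_1=B(x,d/4)\,,\quad V_2=B\big(b+\eps(x-b),\,\eps d/4\big)\,,\quad U=B\big(x,(1-\eps/8)d\big)\,.
\end{equation*}
If $z\in V_1$, then $B(x,d/2)\subset B(z,3d/4)\subset\Omega$, and so
\begin{equation*}
\MO f(z)\geq2c_0d^\alpha c
\end{equation*}
with a constant $c_0=c_0(n,\alpha)>0$. If $z\in V_2$, then $3\eps d/4\leq\delta(z)\leq5\eps d/4$ and $B(z,\delta(z)/2)\subset U$. Hence (\ref{size}) and (\ref{SP}) on $U$ give, for almost every $z\in V_2$,
\begin{equation*}
\MO f(z)\leq C_0(2\eps d)^\alpha c+C_\eps d^{\alpha+1-n}\int_U|Df|+C_0\,d\,F(z)\,.
\end{equation*}
We fix $\eps$ so that $C_0(2\eps)^\alpha\leq c_0$. By the Poincar\'e inequality on $U$, the averages of $\MO f$ over $V_1$ and $V_2$ differ by at most $Cd\fint_U|D\MO f|$. It follows that
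\begin{equation*}
\E f(x)=d^{\alpha-1}c\leq C\fint_U\big(|D\MO f|+F\big)+Cd^{\alpha-n}\int_U|Df|\,.
\end{equation*}
Proposition \ref{whitney} and the bound for $\norm{F}_q$ now give (\ref{lower}).
\end{proof}

Below, inequality (\ref{problem}) is understood to include the existence of the weak gradient. Constants denoted by $C_\Omega$ may also depend on $\Omega$.

\begin{corollary}\label{cor}
Let $n\geq2$, let $\Omega\subsetneq\rn$ be open, and put $s=(1-\alpha)q$.
\begin{enumerate}
\item Inequality (\ref{problem}) holds if and only if $\norm{\E f}_q\leq C_\Omega\norm{f}_{W^{1,1}(\Omega)}$ for all $f\in W^{1,1}(\Omega)$. For $0<\alpha\leq1$, this is equivalent to the continuous embedding $W^{1,1}(\Omega)\subset L^q(\Omega,\delta^{-s}dx)$.
\item If $1\leq\alpha<n$, then $\norm{D\MO f}_q\leq C(\norm{Df}_1+\norm{f}_{n'})$. In particular, $\norm{D\MO f}_q\leq C\norm{Df}_1$ for all $f\in W^{1,1}_0(\Omega)$.
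\item Let $\Omega$ be a bounded $W^{1,1}$-extension domain. Then (\ref{problem}) holds for all $1\leq\alpha<n$. For $0<\alpha<1$ it holds if and only if
\begin{equation}\label{aikawa}
\int_{\Omega\cap B(x,r)}\delta(y)^{-s}\,dy\leq C_\Omega\,r^{n-s}\qquad\text{for all }x\in\rn\,,\ r>0\,.
\end{equation}
\item On a bounded Lipschitz domain, (\ref{problem}) holds for all $0<\alpha<n$. On the von Koch snowflake domain in $\re^2$, it holds if and only if $\alpha>2-\log_23$.
\end{enumerate}
\end{corollary}
\begin{proof}
(1) The first statement is immediate from Theorem \ref{main}. Proposition \ref{whitney} gives $\norm{\E f}_q\leq C\norm{\delta^{\alpha-1}f}_q$. If $\alpha\leq1$, then $q\leq n'$, and (\ref{SP}) on $U_x=B(x,\delta(x)/2)$ yields
\begin{equation*}
\bigg(\fint_{U_x}|\delta^{\alpha-1}f|^q\bigg)^{1/q}\leq C\E f(x)+C\delta(x)^{\alpha-n}\int_{U_x}|Df|\,.
\end{equation*}
So $\norm{\delta^{\alpha-1}f}_q\leq C(\norm{\E f}_q+\norm{Df}_1)$, again by Proposition \ref{whitney}.

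(2) We have $\E f\leq CM_{\alpha-1}(f\chi_\Omega)$, and $M_{\alpha-1}$ is bounded from $L^{n'}$ to $L^q$. The second statement follows from the Sobolev inequality.

(3) The case $\alpha\geq1$ follows from (2), since $W^{1,1}(\Omega)\subset L^{n'}(\Omega)$. Let $\alpha<1$ and $d\omega=\chi_\Omega\delta^{-s}dx$, and note that $n-s=(n-1)q$. By Maz'ya's trace inequality \cite[Section 1.4.2]{Ma}, a measure with $\omega(B(x,r))\leq C_\Omega r^{(n-1)q}$ for all balls satisfies $\norm{h}_{L^q(\omega)}\leq C'_\Omega\norm{Dh}_1$ for all $h\in C_c^\infty(\rn)$. By density and extension, (\ref{aikawa}) thus implies the embedding in (1). Conversely, the embedding gives (\ref{aikawa}) for $r\leq1$ when it is applied to a cut-off function of $B(x,r)$, and for $r>1$ when it is applied to $f\equiv1$.

(4) These are extension domains \cite{J}, so it remains to check (\ref{aikawa}) for $\alpha<1$. Their boundaries are Ahlfors regular of dimension $\beta$, where $\beta=n-1$ and $\beta=\log4/\log3$, respectively. Therefore
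\begin{equation*}
|\{y\in\Omega\cap B(x,r):\delta(y)<\eta\}|\leq C_\Omega r^\beta\eta^{n-\beta}\qquad\text{for }0<\eta\leq r\,.
\end{equation*}
Summing over dyadic values of $\eta$ gives (\ref{aikawa}) if $s<n-\beta$, that is, if $(n-1)q>\beta$. This always holds when $\beta=n-1$, and for the snowflake it means that $\alpha>2-\log_23$. For the snowflake we also have $|\{y\in\Omega:\delta(y)<\eta\}|\geq c\eta^{2-\beta}$ for small $\eta$. Hence $\int_\Omega\delta^{-s}=\infty$ if $s\geq2-\beta$.
\end{proof}

\section{$W^{1,1}$-problem on the lattice}
In this section $n\geq1$, and $K\subset\rn$ is any compact convex set with the origin in its interior. Constants may depend on $n$, $\alpha$ and $K$, and $B(x,r)$ denotes a Euclidean ball. For $f:\Z^n\to\re$ and a non-empty set of the form $S=\Z^n\cap(z+rK)$, where $z\in\rn$ and $r\geq0$, let
\begin{equation*}
A(S)=(\#S)^{\alpha/n-1}\sum_{y\in S}|f(y)|\,.
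\end{equation*}
The centered maximal function at $x\in\Z^n$ is the supremum of $A(S)$ over the sets with $z=x$. The non-centered one is the supremum over all such sets containing $x$. We write $\mathcal Mf$ for either of them, and $\nabla f(x)=(f(x+e_m)-f(x))_{m=1}^n$.

No derivative formula is available here, but dilating an almost optimal set serves the same purpose as (\ref{identity}). For $n=1$ we also use an observation from \cite{W}: optimal balls which are close to each other and have comparable averages must have comparable radii.

\begin{theorem}\label{lattice}
Let $n\geq1$, $0<\alpha<n$ and $q=n/(n-\alpha)$. If $\nabla f\in\ell^1(\Z^n)$ and $\mathcal Mf\not\equiv\infty$, then $\mathcal Mf$ is finite everywhere and
\begin{equation*}
\norm{\nabla\mathcal Mf}_{\ell^q(\Z^n)}\leq C\norm{\nabla f}_{\ell^1(\Z^n)}\,.
\end{equation*}
\end{theorem}
\begin{proof}
We may assume that $f\geq0$. Fix $a>0$ with $[-1,1]^n\subset aK$. Comparing $S$ with the union of the unit cubes centered at its points, we see that
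\begin{equation*}
|K|(r-a)_+^n\leq\#S\leq|K|(r+a)^n\,.
\end{equation*}
In particular, $\#S\approx(1+r)^n$. Let $S$ occur in the supremum at $x$, and let $x'=x\pm e_m$. Put $S'=\Z^n\cap(z'+(r+a)K)$, where $z'=x'$ in the centered case and $z'=z$ in the non-centered case. Then $S'$ occurs in the supremum at $x'$, it contains $S$, and $\#S'\leq(1+C/(1+r))\#S$. Hence
\begin{equation}\label{dilate}
\mathcal Mf(x')\geq\Big(1+\frac C{1+r}\Big)^{-1}A(S)\,.
\end{equation}
This implies that $\mathcal Mf$ is finite everywhere.

Let $\Delta(x)$ be the maximum of $(\mathcal Mf(x)-\mathcal Mf(x'))_+$ over the $2n$ neighbors $x'$ of $x$. It suffices to estimate $\norm{\Delta}_{\ell^q}$, so we only consider points with $\Delta(x)>0$. For such an $x$, choose $S$ with $\mathcal Mf(x)-A(S)\leq\Delta(x)/2$, and put $R=R(x)=C_1(1+r)$, where $C_1\geq1$ is a large constant. Then $A(S)\geq\mathcal Mf(x)/2$, and (\ref{dilate}) gives
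\begin{equation}\label{discreteKS}
\Delta(x)\leq C\mathcal Mf(x)/R\,.
\end{equation}

We extend $f$ to $\rn$ by
\begin{equation*}
\bar f(y)=\sum_{v\in\Z^n}f(v)\prod_{m=1}^n(1-|y_m-v_m|)_+\,.
\end{equation*}
Then $\bar f$ is continuous and $\norm{D\bar f}_1\leq C\norm{\nabla f}_{\ell^1}$. Let $y\in Q_x=x+[-\frac12,\frac12]^n$. If $C_1$ is large enough, then $\int_{B(y,R)}\bar f\geq\sum_Sf$. On the other hand, for every $R'\geq1$ the integral $\int_{B(y,R')}\bar f$ is at most the sum of $f$ over $\Z^n\cap(x+CR'K)$. Therefore
\begin{equation}\label{compare}
R^\alpha\fint_{B(y,R)}\bar f\geq\frac1C\,\mathcal Mf(x)\,,\qquad(R')^\alpha\fint_{B(y,R')}\bar f\leq C\mathcal Mf(x)\,.
\end{equation}
Consequently there is $L=L(n,\alpha,K)\geq1$ such that
\begin{equation}\label{drop}
\fint_{B(y,LR)}\bar f\leq\frac1{16}\fint_{B(y,R)}\bar f\,.
\end{equation}

Suppose that $n\geq2$. Let $F$ be given by Lemma \ref{majorant} for $\bar f$, with $\Omega=\rn$ and the Euclidean norm. By (\ref{discreteKS}), (\ref{compare}), (\ref{drop}) and part (2) of that lemma, $\Delta(x)\leq CF(y)$ for all $y\in Q_x$. Hence $\norm{\Delta}_{\ell^q}\leq C\norm{F}_q\leq C\norm{\nabla f}_{\ell^1}$.

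Suppose finally that $n=1$. Let $V=\norm{D\bar f}_1$ and $\lambda(x)=\fint_{B(x,R(x))}\bar f$, and put
\begin{equation*}
I_x=\{y\in B(x,LR(x)):\lambda(x)/2<\bar f(y)<\lambda(x)\}\,.
\end{equation*}
By (\ref{drop}), in the interval $B(x,LR(x))$ the function $\bar f$ takes all values between $\lambda(x)/2$ and $\lambda(x)$. Thus $\lambda(x)\leq2\int_{I_x}|D\bar f|\leq2V$. Since $(1-\alpha)q=1$, estimates (\ref{discreteKS}) and (\ref{compare}) give
\begin{equation*}
\Delta(x)^q\leq C\frac{\lambda(x)^q}{R(x)}\leq\frac{CV^{q-1}}{R(x)}\int_{I_x}|D\bar f|\,.
\end{equation*}
It remains to show that $\sum_{x:\,y\in I_x}R(x)^{-1}\leq C$ for every $y\in\re$. Let $y\in I_x\cap I_{x'}$ with $R(x)\leq R(x')$. Then $\lambda(x)\leq2\lambda(x')$ and $B(x',R(x'))\subset B(x,3LR(x'))$. Both parts of (\ref{compare}), applied at $x$, show that
\begin{equation*}
R(x')^\alpha\lambda(x')\leq C\mathcal Mf(x)\leq CR(x)^\alpha\lambda(x)\,,
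\end{equation*}
and so $R(x')\leq CR(x)$. Hence all radii in the sum are comparable to a single number $R_0\geq1$. The corresponding points $x$ lie within distance $CR_0$ of $y$, so there are at most $CR_0$ of them. The sum is therefore bounded, and $\sum_x\Delta(x)^q\leq CV^q$.
\end{proof}

\end{document}
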